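# Optimal adaptive process tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive measurements are known to speed up the tomography of some quantum processes, but the best convergence attainable without an entangled ancilla has remained unknown. We determine it for every finite-dimensional process, lossy ones included. One protocol, with about $\log\log N$ rounds of adaptivity and no knowledge of the rank, reaches the local accuracy limit at every process and every number $N$ of uses, up to a factor depending only on the dimensions. In squared Bures distance this limit scales as $N^{-\beta}$, and we express $\beta$ through the span of the Kraus operators. All rank-1 processes have $\beta=1$, qubit amplitude damping has $\beta=1/2$, and every rational value in between occurs. For channels within squared distance $\varepsilon$ of a unitary one, the optimal worst-case error is of order $1/N+\sqrt{\varepsilon/N}$.

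## I. Introduction

In *standard process tomography* an unknown device is probed with known states, and its $\chi$-matrix is inferred from measurements on the outputs [1]. No entanglement is needed, which makes the method the usual choice in a laboratory. Its accuracy is limited by the small eigenvalues of $\chi$, to which fidelity and Bures distance are very sensitive.

For states, adaptivity removes this difficulty and improves the infidelity from $N^{-1/2}$ to $N^{-1}$ [2,3]. Pogorelov *et al.* [4] carried the idea over to single-qubit processes. Their simulations and experiments showed an advantage for rank-1 channels and suggested a rate close to $1/N$ for any process. Struchalin *et al.* [5] later argued, from the Fisher information of bipartite states, that this rate requires outcomes of zero probability. They observed that factorized outcomes of this kind typically exist only for low ranks.

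Rigorous $1/N$ results have relied on further resources or assumptions. Xiao *et al.* [6] proved this rate at each fixed process using an ancilla, and noted that standard tomography had reached it only for restricted classes of channels. Afham, Sen and Tomamichel [8] transferred the adaptive state tomography of Ref. [7] to channels, also with an ancilla. They further analyzed a static estimator that truncates the spectrum and converges as $1/N$ once the rank is resolved. Worst-case complexities in the diamond norm are also known [9,10], but for single-use experiments that norm always decreases as $N^{-1/2}$, so it does not display the effect in question.

Here we settle the dependence on $N$ for standard tomography. We construct a protocol that is optimal at all processes simultaneously, and we compute the optimal exponent of each process. The $1/N$ rate for rank-1 channels becomes a theorem in every dimension, while its extension to all channels turns out to be false already for a qubit. All results are analytical.

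Section II introduces the model and the protocol. Section III gives the exponents. Section IV treats close-to-unitary processes, instrumental noise and the role of an ancilla, and Sec. V concludes. The longer proofs are in the Appendices.

## II. Standard process tomography

### A. Processes and metrics

A process $\mathcal E(\rho)=\sum_iE_i\rho E_i^\dagger$ has input dimension $a\ge2$, output dimension $b\ge2$, and loss operator $\Lambda=I-\sum_iE_i^\dagger E_i\ge0$. We regard $b\times a$ matrices as vectors with the Hilbert–Schmidt product, so that $\chi=\sum_i|E_i\rangle\langle E_i|$. The unknown process belongs to a class $\mathcal C$. This is either the set of all trace-preserving processes or the set of all trace-non-increasing ones.

*Kraus span.* The support of $\chi$ is $S=\operatorname{span}\{E_i\}$, and its kernel is $K=S^\perp$. Their projectors are $P$ and $Q$. For $\chi\neq0$, the smallest nonzero eigenvalue is denoted by $\mu$.

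*Bures distance.* As in Ref. [4], the error is measured by

$$d_B^2(A,B)=\operatorname{Tr}A+\operatorname{Tr}B-2\mathcal F(A,B),\qquad \mathcal F(A,B)=\operatorname{Tr}\sqrt{\sqrt AB\sqrt A}.$$

We use the following standard facts about positive semidefinite matrices [11,12]. The function $d_B$ is a metric. Its square is jointly convex and homogeneous of degree one, hence subadditive. Moreover,

$$d_B^2(A,B)\le\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1,\tag{1}$$

$$d_B^2(A,B)=\max\sum_j\big(\sqrt{A_{jj}}-\sqrt{B_{jj}}\big)^2,\tag{2}$$

where the maximum runs over orthonormal bases. In particular,

$$d_B^2(\chi,\chi')\ge\operatorname{Tr}Q\chi'.\tag{3}$$

### B. Measurements

A *standard protocol* uses the process at most $N$ times. Each probe is freshly prepared from the classical information available at that moment. For the lower bounds we allow the outputs to be stored in a quantum memory and measured jointly at any time.

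Our own protocol needs only two kinds of yes-or-no *tests*. The first prepares a unit vector $\psi$ and projects the output on a unit vector $\phi$. The second prepares $\psi$ and checks whether the system is lost. The success probability of a test $t$ is $s_\chi(t)^2$, where

$$s_\chi(\phi,\psi)^2=\sum_i|\langle\phi|E_i|\psi\rangle|^2=\langle v|\chi|v\rangle,\qquad s_\chi(\text{loss},\psi)=\|\Lambda^{1/2}\psi\|.$$

Here $v$ is the rank-1 matrix $|\phi\rangle\langle\psi|$, that is, the product vector $\phi\otimes\psi^*$.

For both kinds, $s_{\chi'}(t)^2-s_\chi(t)^2=\operatorname{Tr}O_t(\chi'-\chi)$ with a Hermitian $O_t$. The projectors $O_t=|v\rangle\langle v|$ already span the space of Hermitian matrices, whose dimension is $M=(ab)^2$. The distance visible to the tests is

$$h(\chi,\chi')=\max_t|s_\chi(t)-s_{\chi'}(t)|\le1.$$

### C. Local accuracy limit

The error at one process cannot be bounded from below, since an estimator may simply guess that process. Truncating small eigenvalues has a similar effect: it gains accuracy at a rank-deficient $\chi$ and loses it nearby. We therefore use the two-point benchmark of mathematical statistics [13,14],

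$$R_N(\chi)=\sup_{\chi'\in\mathcal C}\ \inf_{\text{protocols}}\ \max\big\{\mathbb E_\chi d_B^2(\hat\chi,\chi),\ \mathbb E_{\chi'}d_B^2(\hat\chi,\chi')\big\}.$$

This is the error of an experimenter who has been told that the process is either $\chi$ or its hardest alternative. It is governed by the modulus of continuity

$$\omega_\chi(\delta)=\max\{d_B^2(\chi,\chi'):\chi'\in\mathcal C,\ h(\chi,\chi')\le\delta\}.$$

The modulus method is due to Donoho and Liu [13], and its use in tomography was suggested in Ref. [15]. Appendix B shows that

$$\tfrac1{32}\,\omega_\chi(\delta_*)\le R_N(\chi)\le Cb^2\,\omega_\chi(\delta_*),\qquad\delta_*=[(b+1)N]^{-1/2},\tag{4}$$

with an absolute constant $C$.

### D. Adaptivity

Let $N\ge16M^2$. For smaller $N$ the protocol may return any element of $\mathcal C$. Put $T=\lceil\log_2\log_2N\rceil$ and

$$n_k=\Big\lfloor\frac{N}{M\,2^{T-k+1}}\Big\rfloor,\qquad \zeta_k=2^{(T-k)/2}\Big(\frac{4M^{3/2}}{\sqrt N}+M\sigma\Big),\qquad \eta_k=2^9\zeta_kN^{2^{-k-1}}.$$

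The noise level $\sigma$ is zero except in Sec. IV B. Start from any $\chi_0\in\mathcal C$, and for $k=1,\dots,T$ do the following.

1. Set $w(t)=s_{\chi_{k-1}}(t)+\eta_{k-1}$. Choose tests $t_1,\dots,t_M$ that maximize the volume spanned by the vectors $O_{t_j}/w(t_j)$.
2. Run each test $n_k$ times and record its success frequency $f_j$.
3. Let $\chi_k$ minimize the convex function $\sum_j\big(\sqrt{f_j}-s_{\chi'}(t_j)\big)^2$ over $\chi'\in\mathcal C$.

The output is $\hat\chi=\chi_T$, and fewer than $N$ uses are spent. Step 1 favors tests that are expected to succeed rarely. It selects a barycentric spanner in the sense of Ref. [16]. Schedules with doubly logarithmic numbers of rounds are familiar from other learning problems [17].

**Theorem 1.** *For every $\chi\in\mathcal C$ and every $N$,*

$$\big(\mathbb E\,h(\hat\chi,\chi)^4\big)^{1/4}\le\frac{2^{12}(ab)^3}{\sqrt N},\qquad \mathbb E\,d_B^2(\hat\chi,\chi)\le C_{a,b}\,R_N(\chi),$$

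*where $C_{a,b}$ is a polynomial in $a$ and $b$ only.*

The two bounds are proved in Appendices A and B. The constant does not involve the spectrum of $\chi$, so the theorem also covers eigenvalues comparable to the statistical resolution.

## III. Convergence rates

### A. Exact exponent

Consider matrices $W\notin S$ whose amplitudes are small whenever the process rarely passes the test:

$$|\langle\phi|W|\psi\rangle|\le C\,s_\chi(\phi,\psi)^\theta\quad\text{for all unit }\phi,\psi.\tag{5}$$

Define $\theta(\chi)$ as the largest $\theta\in[0,1/2]$ for which (5) holds with some $W\notin S$ and some $C$. We read $0^0$ as $1$, and put $\theta(\chi)=0$ if $\chi$ has full rank. This is an exponent of Łojasiewicz type [18].

Two processes with the same $S$ have comparable functions $s_\chi(\phi,\psi)$, so $\theta$ depends only on $S$. It is also unchanged if $S$ is multiplied on either side by an invertible matrix. The amplitudes of elements of $S$ are $O(s_\chi)$, so one may always take $W\in K$.

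**Theorem 2.** *Let $\chi\ne0$. The number $\theta(\chi)$ exists and is rational. With $\beta=1-\theta(\chi)$, there are constants $c,C>0$, depending on $\chi$, such that*

$$c\,\delta^{2\beta}\le\omega_\chi(\delta)\le C\delta^{2\beta}\qquad(0<\delta\le1).\tag{6}$$

*Consequently $R_N(\chi)=\Theta(N^{-\beta})$, and the protocol of Sec. II D has error $O(N^{-\beta})$.*

Equation (6) is proved in Appendix C. The last sentence follows from (4) and Theorem 1. Physically, an extra Kraus operator $W$ with weight of order $N^{-\beta}$ is hidden by the shot noise of the existing ones, however the probes are chosen.

### B. Classes of processes

**Theorem 3.**

*(a) $\beta=1$ if and only if $K$ is spanned by product vectors (the case $K=0$ included).*

*(b) $\beta=1$ for every rank-1 process, with or without loss, and for every process with diagonal Kraus operators.*

*(c) For $a=b=2$, every process not covered by (a) has $\beta=1/2$.*

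*(d) For almost every Kraus span of dimension $r$, $\beta=1$ if $r\le a+b-2$, and $\beta=1/2$ if $a+b-1\le r<ab$.*

*(e) Every rational number in $[1/2,1]$ is the exponent of a trace-preserving channel.*

*Proof.* (a) If (5) holds with $\theta>0$, the amplitudes of $W$ vanish wherever $s_\chi=0$. Conversely, such vanishing gives (5) with some $\theta>0$, as shown in Appendix C 1. The zeros of $s_\chi(\phi,\psi)$ are the product vectors in $K$. Thus $\theta>0$ exactly when a nonzero $W\in K$ is orthogonal to all of them.

(b) The amplitudes of $W$ vanish at all zeros of $s_\chi$ if and only if $W\psi\in S\psi$ for every $\psi$. So $\beta=1$ means that this condition forces $W\in S$. Such spaces are called *reflexive* in operator theory [19].

Let $S=\mathbb CE$. Then $W$ vanishes on $\ker E$. On a complement of $\ker E$, every vector is an eigenvector of $E^{-1}W$, so $W\propto E$. If instead $S$ consists of diagonal matrices, the basis vectors force $W$ to be diagonal, and $\psi=(1,\dots,1)$ then forces $W\in S$.

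(c) In any dimension, if $K\neq0$ contains no product vector, then $s_\chi(\phi,\psi)$ is bounded below and $\theta=1/2$. This settles $\dim K=1$, and (b) settles $\dim K=3$.

For $\dim K=2$, the determinant restricted to $K$ is a binary quadratic form. If it vanishes identically or has two distinct roots, rank-1 matrices span $K$. Otherwise $K$ has a basis with $\det(uM_0+wM_1)=\kappa w^2$ and $\kappa\ne0$. For a unit product vector $v$, write $Qv=uM_0+wM_1$. Then

$$0=\det v=\kappa w^2+O(\|Pv\|),\qquad\|Pv\|\le s_\chi/\sqrt\mu.$$

Since $w=\langle W|v\rangle$ for a fixed nonzero $W\in K$, Eq. (5) holds with $\theta=1/2$.

(d) Product vectors form an irreducible projective variety of dimension $a+b-2$ that spans the whole space. A general hyperplane section of an irreducible spanning variety of dimension $k\ge1$ spans the hyperplane, and it is irreducible if $k\ge2$ [20]. Applying this $r\le a+b-2$ times shows that a general $K$ is spanned by product vectors. For larger $r$, a general $K$ misses the variety.

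(e) The endpoints appear in Table I. The other values are constructed in Appendix D. ∎

The rank threshold in (d) is the one anticipated for bipartite states in Ref. [5]. Low rank alone is not sufficient, however. Amplitude damping has $E_1=\operatorname{diag}(1,\sqrt{1-\gamma})$ and $E_2=\sqrt\gamma\,|0\rangle\langle1|$. Its kernel has the basis $M_0=|1\rangle\langle0|$, $M_1=\operatorname{diag}(\sqrt{1-\gamma},-1)$, and $\det(uM_0+wM_1)=-\sqrt{1-\gamma}\,w^2$. Hence $\beta=1/2$ for $0<\gamma<1$.

**Table I.** Optimal exponents of single-qubit processes.

| Process | Rank | $\beta$ |
|---|---|---|
| Wave plate, neutral filter, polarizer | 1 | 1 |
| Dephasing | 2 | 1 |
| Amplitude damping, $0<\gamma<1$ | 2 | 1/2 |
| Pauli channel with exactly three nonzero probabilities | 3 | 1/2 |
| Any full-rank process | 4 | 1 |

The ideal versions of all processes examined in Ref. [4] have $\beta=1$, which is consistent with the absence of slow cases there.

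## IV. Close-to-unitary processes and noise

### A. Adaptivity benefit

The gain from adaptivity can also be stated as an ordinary worst-case bound. Let $a=b=d$. Let $\mathcal U_\varepsilon$ be the set of trace-preserving channels within squared Bures distance $\varepsilon$ of some unitary channel. Call a protocol *static* if it measures the outputs separately and fixes all settings, possibly at random, before seeing any data.

**Theorem 4.** *Let $0\le\varepsilon\le1$ and $N\ge2$. With constants depending only on $d$,*

$$\inf_{\text{standard protocols}}\ \sup_{\chi\in\mathcal U_\varepsilon}\mathbb E\,d_B^2(\hat\chi,\chi)=\Theta\Big(\frac1N+\sqrt{\frac\varepsilon N}\Big).$$

*The protocol of Sec. II D attains this order without knowing $\varepsilon$. Every static protocol has worst-case error at least $c\min\{\varepsilon,(N\ln N)^{-1/2}\}$ on $\mathcal U_\varepsilon$.*

The proof is in Appendix E. For example, at $\varepsilon=N^{-1/2}$ the adaptive error is of order $N^{-3/4}$. No static protocol does better than $(N\ln N)^{-1/2}$ there, whether or not it truncates the spectrum.

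### B. Influence of noise

Suppose that in each run, conditionally on the past, the square root of the actual success probability differs from $s_\chi(t)$ by at most a known $\sigma$. This covers random or systematic errors of norm $\sigma/2$ in each of $\phi$ and $\psi$. Appendix A proves

$$\big(\mathbb E\,h(\hat\chi,\chi)^4\big)^{1/4}\le2^{10}\big(4M^{3/2}N^{-1/2}+M\sigma\big).\tag{7}$$

Together with (6), this gives $\mathbb E\,d_B^2=O(N^{-\beta}+\sigma^{2\beta})$. The same exponent therefore bounds the noise floor from above. For rank-1 processes the floor is at most quadratic in the misalignment.

### C. Role of an ancilla

Appendix A uses only that the tests form a compact family whose operators $O_t$ span the Hermitian matrices. With a maximally entangled probe, every unit vector $v$ gives a test with probability $\langle v|\chi|v\rangle/a$. For this larger family, Eq. (2) yields $d_B^2\le a^2b\,h^2$.

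The same three steps then achieve $\mathbb E\,d_B^2\le C_{a,b}/N$ uniformly in $\chi$, with no logarithmic factor. Every exponent $\beta<1$ is thus due to the lack of entanglement at the input.

## V. Conclusion

We have found the optimal convergence rate of standard process tomography at every finite-dimensional process, and a single adaptive protocol that attains it. The rate is $1/N$ exactly when product vectors span the kernel of the $\chi$-matrix. For other processes, amplitude damping among them, neither adaptivity nor joint measurements of the outputs can restore it.

The dependence on the dimension has not been optimized, and the numerical constants are far from practical. Step 1 of the protocol is a non-convex search, for which we claim no efficient algorithm. It also remains open whether the information-gain rule of Refs. [2,4] attains the same limits.

## Appendix A: Accuracy of the protocol

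We prove (7), whose case $\sigma=0$ is the first bound of Theorem 1. For $N<16M^2$ its right side exceeds one, so let $N\ge16M^2$.

*Schedule.* We have $M2^T\le2M\log_2N\le4M\sqrt N\le N$. Hence $n_k\ge1$ and $n_k\ge N/(M2^{T-k+2})$. Direct substitution gives

$$M(2n_k^{-1/2}+\sigma)\le\zeta_k\le\eta_{k-1},\qquad16\sqrt{\zeta_k\eta_{k-1}}\le\eta_k,\qquad\eta_0\ge1,\qquad\eta_T\le2^{9.5}\zeta_T.\tag{A1}$$

*Counting statistics.* Fix a round $k$ and condition on the earlier ones. Write $s=s_\chi$, and let $\|\cdot\|_{L^p}$ denote conditional moment norms.

The relative entropy of two Bernoulli laws with means $f$ and $p$ is at least $(\sqrt f-\sqrt p)^2$. The count of test $j$ can be coupled to lie between two binomial counts whose root probabilities are $s(t_j)\pm\sigma$, clipped to $[0,1]$. Chernoff's bound therefore gives

$$\Pr\big[|\sqrt{f_j}-s(t_j)|\ge\sigma+x\big]\le2e^{-n_kx^2}.$$

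A nonnegative variable with tail $2e^{-n_kx^2}$ has eighth moment at most $48/n_k^4$. Thus $\|\sqrt{f_j}-s(t_j)\|_{L^8}\le\sigma+2n_k^{-1/2}$. Define

$$\xi^2=\sum_j\big(\sqrt{f_j}-s(t_j)\big)^2,\qquad z=\frac{\sqrt M\,\xi}{\zeta_k},\qquad Y=\frac{z+z^2}2.$$

Minkowski's inequality and (A1) give $\|z\|_{L^8}\le1$, so $\|Y\|_{L^4}\le1$.

*One round.* Put $\eta=\eta_{k-1}$ and $\lambda=\lambda_{k-1}$, where $\lambda_k=\max\{1,h(\chi_k,\chi)/\eta_k\}$. For all tests,

$$s\le\lambda w,\qquad\eta\le w\le s+2\lambda\eta.$$

The true process competes in step 3. Hence the numbers $u_j=|s_{\chi_k}(t_j)-s(t_j)|$ satisfy $\sum_ju_j^2\le4\xi^2$. With $\Delta=\chi_k-\chi$,

$$B:=\sum_j\frac{|\operatorname{Tr}O_{t_j}\Delta|}{w(t_j)}\le\sum_j\frac{u_j\,(2s(t_j)+u_j)}{w(t_j)}\le4\lambda\sqrt M\,\xi+\frac{4\xi^2}\eta\le8\lambda\zeta_kY.$$

By Cramer's rule and the maximality in step 1, every $O_t/w(t)$ is a combination of the $O_{t_j}/w(t_j)$ with coefficients in $[-1,1]$. So $|\operatorname{Tr}O_t\Delta|\le Bw(t)$ for every test, measured or not.

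Let $e=|s_{\chi_k}(t)-s(t)|$. Then

$$e\max\{s,e\}\le|\operatorname{Tr}O_t\Delta|\le B(s+2\lambda\eta).$$

It follows that $e^2\le Be+2\lambda\eta B$, and so $e\le B+\sqrt{2\lambda\eta B}$. Maximizing over $t$ and using (A1), we obtain

$$\|h(\chi_k,\chi)\|_{L^4}\le\lambda\big(8\zeta_k+4\sqrt{\zeta_k\eta}\big)\le12\lambda\sqrt{\zeta_k\eta}\le\tfrac34\lambda\eta_k.$$

*Iteration.* Averaging over the earlier rounds gives $\mathbb E\lambda_k^4\le1+(3/4)^4\,\mathbb E\lambda_{k-1}^4$. Since $\lambda_0=1$, we have $\mathbb E\lambda_k^4\le2$ for all $k$. Finally,

$$(\mathbb E\,h(\hat\chi,\chi)^4)^{1/4}\le2^{1/4}\eta_T\le2^{10}\zeta_T,$$

which is (7). ∎

## Appendix B: Local accuracy limit

*Lower bound.* We first recall Le Cam's argument. Suppose the laws $p,p'$ of the data under $\chi,\chi'$ satisfy $\int\sqrt{pp'}\ge1/2$. By the Cauchy–Schwarz inequality, $\int\min(p,p')\ge1/8$. Every estimate obeys $d_B^2(\hat\chi,\chi)+d_B^2(\hat\chi,\chi')\ge\frac12d_B^2(\chi,\chi')$. Therefore

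$$\max\big\{\mathbb E_\chi d_B^2(\hat\chi,\chi),\ \mathbb E_{\chi'}d_B^2(\hat\chi,\chi')\big\}\ge\tfrac1{32}\,d_B^2(\chi,\chi').\tag{B1}$$

This applies to every standard protocol when $h=h(\chi,\chi')\le\delta_*$. Mixed probes are random choices of pure ones, so consider a pure probe. Count loss as an additional orthogonal level. By (2), the two possible outputs have $\mathcal F\ge1-(b+1)h^2/2\ge1-1/(2N)$.

Now follow the fidelity between the two possible states of the experimenter's memory, classical records included. It does not decrease under the experimenter's operations. It is additive over classical records and multiplicative over tensor factors. Each use of the process thus multiplies it by at least $1-1/(2N)$, and it ends at $1/2$ or more. This proves the left inequality in (4).

*Growth of the modulus.* Let $h(\chi,\chi')=\lambda\delta$ with $\lambda\ge1$. Put $\tau=\lambda^{-2}$ and $\chi_\tau=(1-\tau)\chi+\tau\chi'\in\mathcal C$. Convexity of $h^2$ gives $h(\chi,\chi_\tau)\le\delta$. Convexity of $d_B^2$ and the triangle inequality give

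$$d_B(\chi,\chi_\tau)\ge(1-\sqrt{1-\tau})\,d_B(\chi,\chi')\ge\tfrac\tau2\,d_B(\chi,\chi').$$

Hence, for all $\chi'\in\mathcal C$,

$$d_B^2(\chi,\chi')\le4\big(1+h(\chi,\chi')^4/\delta_*^4\big)\,\omega_\chi(\delta_*).\tag{B2}$$

Insert $\chi'=\hat\chi$ and use Appendix A together with the lower bound in (4). This yields

$$\mathbb E\,d_B^2(\hat\chi,\chi)\le128\big[1+2^{48}(ab)^{12}(b+1)^2\big]R_N(\chi),$$

which completes Theorem 1.

*Upper bound.* Given $\chi$ and $\chi'$ with $h=\lambda\delta_*$, repeat $N$ times a test that attains $h$. Return the candidate whose amplitude is closer to the square root of the observed frequency. The choice is wrong with probability at most $2e^{-Nh^2/4}$. By (B2), the error is at most

$$8(1+\lambda^4)\,e^{-\lambda^2/(4b+4)}\,\omega_\chi(\delta_*)\le Cb^2\omega_\chi(\delta_*).\qquad∎$$

## Appendix C: Calculation of the exponent

Constants in this Appendix may depend on $\chi$.

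### 1. Tests of small probability

Assume $K\ne0$. Put $x=\phi^*$ and $y=\psi$, so that the amplitudes $x^{\mathsf T}Wy$ are bilinear, and write $s(x,y)=s_\chi(\phi,\psi)$. For $W\in K$ define

$$\Phi_W(\delta)=\max\{|x^{\mathsf T}Wy|:\|x\|=\|y\|=1,\ s(x,y)\le\delta\},$$

with the value zero if the set is empty.

We use two facts of real algebraic geometry [21]. First, such a maximum is a semialgebraic function of $\delta$, and a maximizer can be chosen semialgebraically. Second, a bounded semialgebraic function is, for small $\delta>0$, a convergent power series in $\delta^{1/m}$ for some integer $m$.

Thus either $\Phi_W(\delta)=\Theta(\delta^{\nu(W)})$ as $\delta\to0$, with a rational $\nu(W)\ge0$, or $\Phi_W$ vanishes near zero and we set $\nu(W)=\infty$. Inequality (5) holds for $W$ exactly when $\theta\le\nu(W)$. If the amplitudes of $W$ vanish wherever $s=0$, compactness gives $\Phi_W(\delta)\to0$, so $\nu(W)>0$.

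If some nonzero $W\in K$ has $\nu(W)\ge1/2$, then $\theta(\chi)=1/2$. The other case needs a bound that is uniform over $K$. We obtain it from analytic arcs, a classical tool for such exponents [18].

**Lemma.** *Suppose $\nu(W)<1/2$ for all nonzero $W\in K$. Then $\nu$ attains a maximum $\theta$ on $K\setminus\{0\}$, and*

$$\Phi_U(\delta)\ge c\,\delta^\theta\|U\|_2\qquad\text{for all }U\in K,\ 0<\delta\le1.\tag{C1}$$

*Proof.* Fix $W\ne0$. Expand a maximizer for $\Phi_W(z^m)$ in convergent power series $x(z),y(z)$. Each function $x(z)^{\mathsf T}E_iy(z)$ vanishes at $z=0$ to order at least $m$. The function $x(z)^{\mathsf T}Wy(z)$ vanishes to order exactly $j=m\nu(W)$.

Now let $z$ be complex, with $|z|=\varrho$ small. The norms of $x(z)$ and $y(z)$ lie in $[1/2,2]$, and the normalized pair has $s\le C\varrho^m$. Let $\ell_W(U)$ be the coefficient of $z^j$ in $x(z)^{\mathsf T}Uy(z)$. Cauchy's estimate gives $|\ell_W(U)|\le4\varrho^{-j}\Phi_U(C\varrho^m)$. Hence, for small $\delta$ and all $U\in K$,

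$$\Phi_U(\delta)\ge c_W\,\delta^{\nu(W)}|\ell_W(U)|.$$

Since $\ell_W(W)\ne0$, the linear functionals $\ell_W$ have no common nonzero null vector in $K$. By finite dimensionality, the same is true for a finite subfamily $W_1,\dots,W_n$. Then $\max_l|\ell_{W_l}(U)|\ge c\|U\|_2$.

This proves (C1) for small $\delta$ with $\theta=\max_l\nu(W_l)$, and monotonicity of $\Phi_U$ extends it to $\delta\le1$. Finally, (C1) implies $\nu(U)\le\theta$ for all $U\ne0$. ∎

In both cases $\theta(\chi)$ exists and is rational.

### 2. Upper bound in Eq. (6)

Let $h(\chi,\chi')\le\delta\le1$ and $\Delta=\chi'-\chi$. Every unit product vector satisfies $|\langle v|\Delta|v\rangle|\le\delta(2s+\delta)$. Product projectors span the Hermitian matrices, so $\|\Delta\|_2\le C\delta$. Using $\|Pv\|\le s/\sqrt\mu$, we get

$$\langle v|Q\chi'Q|v\rangle\le|\langle v|\Delta|v\rangle|+2\|\Delta\|_2\|Pv\|\le C\delta(s+\delta).\tag{C2}$$

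For $K\neq0$, let $\kappa$ be the largest eigenvalue of $Q\chi'Q$, with unit eigenvector $U\in K$. If $\theta=1/2$, then $\kappa\le\|\Delta\|_2\le C\delta$. If $\theta<1/2$, the Lemma supplies $v$ with $s\le\delta$ and $|\langle v|U\rangle|\ge c\delta^\theta$, and (C2) gives $\kappa\le C\delta^{2-2\theta}$. In every case, including $K=0$, we have $\operatorname{Tr}Q\chi'\le C\delta^{2\beta}$.

Let $\lambda_i,e_i$ and $\lambda'_j,e'_j$ be the eigenvalues and eigenvectors of $\chi$ and $\chi'$. By (1),

$$d_B^2(\chi,\chi')\le\sum_{i,j}|\langle e_i|e'_j\rangle|^2\Big(\sqrt{\lambda_i}-\sqrt{\lambda'_j}\Big)^2\le\frac{\|\Delta\|_2^2}\mu+\operatorname{Tr}Q\chi'\le C\delta^{2\beta}.$$

The two terms come from $\lambda_i\ge\mu$ and $\lambda_i=0$, respectively. A similar splitting underlies the criterion of Ref. [6].

### 3. Lower bound in Eq. (6)

Let $K\ne0$, and take $W\in K$ with $\|W\|_2=1$ satisfying (5) at $\theta=\theta(\chi)$. Put $\tau=c\,\delta^{2-2\theta}\le c\delta$ with a small $c\le1/2$, and let $A=(I-\tau W^\dagger W)^{1/2}$.

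Define $\chi'$ by the Kraus operators $E_iA$ and $\sqrt\tau\,W$. Its loss operator is $A\Lambda A$, so $\chi'\in\mathcal C$ for either choice of $\mathcal C$. By (3), $d_B^2(\chi,\chi')\ge\tau$. It remains to check that $h(\chi,\chi')\le\delta$.

Since $\|I-A\|\le\tau$, the loss amplitudes change by at most $\tau$. For the same reason, $s_{\chi'}(\phi,\psi)$ is within $\tau$ of $(s^2+\tau|\langle\phi|W|\psi\rangle|^2)^{1/2}$. As $2\theta\le1$, for small $c$ we have

$$\tau|\langle\phi|W|\psi\rangle|^2\le cC^2\delta^{2-2\theta}s^{2\theta}\le\tfrac14\,\delta\max\{s,\delta\}.$$

The square root thus lies between $s$ and $s+\delta/2$, and $h\le\delta/2+\tau\le\delta$.

If $K=0$, take $\chi'=\chi+\mu\delta\,(|0\rangle\langle0|-|1\rangle\langle1|)\otimes I$. It is positive semidefinite and has the same loss operator. Also $s\ge\sqrt\mu$, so $h\le\sqrt\mu\,\delta\le\delta$. Equation (2) gives $d_B\ge\mu\delta/2$. ∎

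## Appendix D: Channels with fractional exponents

Fix integers $n<q<2n$. We construct a channel with $\beta=n/q$, input dimension $a=3$ and output dimension $b=q(q+1)/2$.

*Construction.* Consider the homogeneous polynomials

$$F=y_2y_3^n-y_1^{n+1}-y_2^{n+1},\qquad G=y_1^q-(2y_2)^q.$$

Let $L$ be the space of degree-$q$ forms $cG+HF$, with $c\in\mathbb C$ and $H$ a form of degree $q-n-1$. Label the output coordinates $x_m$ by the monomials $m$ of degree $q-1$, and let $x(y)$ be the vector with entries $m(y)$.

The map $\pi:W\mapsto x(y)^{\mathsf T}Wy$ sends $b\times3$ matrices onto the forms of degree $q$. Set $S=\pi^{-1}(L)$, and define $s(x,y)$ from any basis $E_i$ of $S$.

*Reduction to the plane.* The space $\ker\pi\subset S$ contains the bilinear forms $x_{my_i}y_j-x_{my_j}y_i$, where $\deg m=q-2$. For fixed $y\ne0$, their common zeros form exactly the line $\mathbb Cx(y)$. This linear system in $x$ has constant rank, so its least nonzero singular value is bounded below on $\|y\|=1$. For unit $x,y$ we may therefore write

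$$x=\kappa\,x(y)+O(s),\qquad|\kappa|\le C.$$

Evaluating elements of $S$ gives $|\kappa|(|F|+|G|)\le Cs$. For any $W$, with $V=\pi W$, we have $x^{\mathsf T}Wy=\kappa V(y)+O(s)$. Conversely, for $x\propto x(y)$ the function $s$ is comparable to $|F|+|G|$. Thus, for $\theta\le1$, inequality (5) for $W$ is equivalent to

$$|V(y)|\le C\,(|F(y)|+|G(y)|)^\theta\qquad(\|y\|=1).\tag{D1}$$

The condition $W\notin S$ becomes $V\notin L$.

*Common zeros.* In the chart $u=y_1/y_2$, $w=y_3/y_2$, the equations $F=G=0$ read

$$w^n=u^{n+1}+1,\qquad u^q=2^q.$$

They have $nq$ solutions, each with nonzero Jacobian. Near such a point, any form vanishing there is $O(|F|+|G|)$.

The only other common zero is $o=[0:0:1]$. In the chart $y_3=1$, the functions $y_1$ and $F$ are local coordinates at $o$. On the curve $F=0$ we have $y_2=y_1^{n+1}+\cdots$, so $G$ vanishes there to order $q$. Hence $|F|+|G|$ is comparable to $|F|+|y_1|^q$ near $o$. If $V$ has order $j\le q$ at $o$ along the curve, then (D1) holds near $o$ exactly for $\theta\le j/q$.

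*Upper bound on $\theta$.* Let $V\notin L$ satisfy (D1) with $\theta>0$. Then $V$ vanishes at the $nq$ points. Reduce $V(u,1,w)$ modulo $F$ to $\sum_{l<n}w^lV_l(u)$. Each root $u$ of $u^q=2^q$ carries $n$ distinct values of $w$, so every $V_l$ is divisible by $u^q-2^q$. In this chart, therefore,

$$V\equiv gG\pmod F,\qquad g=\sum_{l<n}w^lg_l(u).$$

The polynomial $g$ is not constant, since $V\notin L$. Along the curve, $u^iw^l$ has a pole of order $ni+(n+1)l$ at $o$, and these orders are distinct for $0\le l<n$. So $g$ has a pole of order at least $n$. It follows that $V$ has order at most $q-n$, and $\theta\le1-n/q$.

*Attainment.* The form

$$V_*=y_1^{q-n}(y_3^n-y_2^n)-2^qy_1y_2^{q-1}$$

satisfies $y_2V_*=y_1^{q-n}F+y_1G$. It therefore vanishes at the $nq$ points and has order $1+q-(n+1)=q-n$ at $o$. Elements of $L$ have order at least $q$, so $V_*\notin L$. Hence $\theta=1-n/q<1/2$.

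*Normalization.* No nonzero $y$ is annihilated by all of $\ker\pi$, because the common zeros in $x$ found above form only a line. So $\Gamma=\sum_iE_i^\dagger E_i$ is invertible. The operators $E_i\Gamma^{-1/2}$ define a trace-preserving channel with the same $\theta$, and its exponent is $\beta=n/q$. ∎

## Appendix E: Close-to-unitary processes

Constants here depend only on $d$, and $\chi_U$ denotes the channel of a unitary $U$.

### 1. Upper bound

By Theorem 1 it suffices to show that $\omega_\chi(\delta)\le C\delta(\delta+\sqrt\varepsilon)$ on $\mathcal U_\varepsilon$. We may assume that $\delta$ is below a small constant. After rotating the output, we may also assume $d_B^2(\chi,\chi_I)\le\varepsilon$.

Let $e=I/\sqrt d$, and let $Q_0$ project on the traceless matrices. By (3), $\operatorname{Tr}Q_0\chi\le\varepsilon$. Let $h(\chi,\chi')\le\delta$ and $\Delta=\chi'-\chi$, so that $\|\Delta\|_2\le C\delta$. Every traceless unit rank-1 matrix $v$ has $s_\chi\le\sqrt\varepsilon$, and hence $|\langle v|\Delta|v\rangle|\le\delta(2\sqrt\varepsilon+\delta)$.

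The projectors on these $v$ span all Hermitian operators on the traceless matrices. To see this, let $H$ be orthogonal to all of them, and put $v(X)=X|0\rangle\langle1|X^{-1}$ for invertible $X$. The function $\langle v(X)|H|v(X')\rangle$ is antiholomorphic in $X$, holomorphic in $X'$, and zero for $X=X'$. It therefore vanishes identically. The $v(X)$ span the traceless matrices, so $H=0$. We conclude that

$$\|Q_0\Delta Q_0\|_1\le C\delta(\delta+\sqrt\varepsilon).$$

Now put $m=\langle e|\chi|e\rangle\ge d-\varepsilon\ge1$ and $g=\chi e/\sqrt m$. Then

$$\chi=|g\rangle\langle g|+\Sigma,\qquad\Sigma=Q_0\chi Q_0-|Q_0g\rangle\langle Q_0g|\ge0,$$

where $\Sigma$ is a Schur complement. In particular, $\|Q_0g\|^2\le\varepsilon$.

Decompose $\chi'$ in the same way. Since $m'\ge1/2$, we have $\|g-g'\|\le C\delta$. It follows that $\|\Sigma-\Sigma'\|_1\le C\delta(\delta+\sqrt\varepsilon)$. Subadditivity and (1) give

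$$d_B^2(\chi,\chi')\le\|g-g'\|^2+\|\Sigma-\Sigma'\|_1\le C\delta(\delta+\sqrt\varepsilon).$$

### 2. Lower bound

The unitaries $I$ and $V=\operatorname{diag}(e^{i\delta_*},1,\dots,1)$ have $h\le\delta_*$ and $d_B^2=2d-2|\operatorname{Tr}V|\ge c\delta_*^2$. By (B1), the worst-case error is at least $c/N$. This suffices when $\varepsilon\le\delta_*^2$.

Otherwise, let $Z\ne I$ be one of the $d^2$ mutually orthogonal Weyl unitaries, and let $\chi_*$ be the uniform mixture of the others. Its kernel $\mathbb CZ$ contains no product vector, so $s_{\chi_*}(\phi,\psi)\ge c$. Set

$$\chi=\Big(1-\frac\varepsilon{4d}\Big)\chi_I+\frac\varepsilon{4d}\chi_*,\qquad\chi'=\chi+\tau(\chi_Z-\chi_I),\qquad\tau=c'\delta_*\sqrt\varepsilon.$$

For $c'\le1/(4d)$, both channels lie in $\mathcal U_\varepsilon$ by convexity. Since $s_\chi(\phi,\psi)\ge c\sqrt\varepsilon$ and the probabilities differ by at most $\tau$, a small $c'$ ensures $h\le\delta_*$. As $Z\in\ker\chi$, Eq. (3) gives $d_B^2(\chi,\chi')\ge\tau d$. Now (B1) gives the bound $c\sqrt{\varepsilon/N}$.

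### 3. Static protocols

Let $\varepsilon>0$. Compare $\chi_U$ with its mixture $\chi_{U,\tau}$ with the completely depolarizing channel, taken with weight $\tau$. A test with probability $p=|\langle\phi|U|\psi\rangle|^2$ under $\chi_U$ has probability $p'=(1-\tau)p+\tau/d$ under the mixture. For Haar-random $U$, the density of $p$ is at most $d$. Hence

$$\mathbb E_U\big(\sqrt{p'}-\sqrt p\big)^2\le\mathbb E_U\frac{\tau^2}{p+\tau/d}\le d\,\tau^2\ln(1+d/\tau).$$

We may take the probes pure and refine each measurement into rank-1 effects, whose traces sum to $d$. The settings do not depend on $U$. Averaged over $U$, the classical fidelity of the two data distributions is therefore at least

$$1-\tfrac12Nd^2\tau^2\ln(1+d/\tau).$$

For $\tau=c\min\{\varepsilon,(N\ln N)^{-1/2}\}$ with small $c$, this is at least $1/2$, and $\chi_{U,\tau}\in\mathcal U_\varepsilon$. So (B1) applies for some $U$. By (3), $d_B^2(\chi_U,\chi_{U,\tau})\ge\tau(d^2-1)/d\ge\tau$, which completes Theorem 4. ∎
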